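# Physically Acceptable Rational Solutions of Einstein's Equations Are Dense among Static Perfect Fluid Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much of the space of physically acceptable static fluid spheres can be reached by closed-form solutions of Einstein's equations? We show that a dense set can be reached with rational functions alone. With the gravitational potential as radial coordinate, pressure isotropy becomes a Schrödinger equation taken at two energies. Multi-soliton potentials then give, for each $n$, an explicit solution with $n+3$ essential parameters whose metric, density and pressure are rational in the lapse. For every $n$, throughout an explicit parameter range, this solution passes all six tests of Delgaty and Lake and has a monotonically decreasing sound speed. Moreover, every smooth acceptable star, subject to a finite-order condition at its centre and surface, is a $C^\infty$ limit of acceptable rational solutions with exactly its mass, radius, central pressure and central density. A weaker form of approximation holds for stars with phase transitions or polytropic surfaces.

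## 1. Introduction

Delgaty and Lake [1] examined 127 candidate solutions for an isolated static perfect fluid sphere. They found 16 acceptable ones, 9 of them with a sound speed that decreases outward, and concluded that the pursuit of closed forms seldom yields anything physical.

Algorithms that generate all solutions from one free function are now available [2–6], as are transformations between solutions [7]. They leave integrals to be evaluated and inequalities to be checked. Lake [6] obtained infinitely many acceptable solutions from $g_{tt}\propto(1+r^2/\alpha)^n$, while noting that the generating function must be found by trial and that the equation of state cannot be set in advance. Further acceptable families with a few parameters were given in [8, 9]. For a prescribed equation of state there are series solutions [10], whose truncations solve the field equations approximately.

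Here we give one explicit hierarchy of exact solutions that comes arbitrarily close to any acceptable star. We use the criteria of [1] in the following form, with $G=c=1$.

1. The pressure is isotropic.
2. The metric is smooth on a closed ball, including its centre (Appendix A).
3. The pressure $p$ and the energy density $\rho$ are positive at the centre.
4. The pressure has a first zero at a finite radius $r_b$, the boundary.
5. For $0<r<r_b$ we have $\rho>0$, $dp/dr<0$ and $d\rho/dr<0$.
6. For $0<r<r_b$ we have $dp/d\rho<1$.

A solution meeting all six is *acceptable*. It has *property $+$* if, in addition, $dp/d\rho$ has negative radial derivative for $0<r<r_b$.

Section 2 constructs the metrics. Section 3 proves that they contain acceptable families with arbitrarily many parameters (Theorem 1), and that their acceptable members are dense (Theorem 2 and its corollary).

Several ingredients are classical. The potential, or equivalently the enthalpy, was used as independent variable by Lindblom [11]. In isotropic coordinates the isotropy condition can be written as a pair of linear equations [12, 9], and Lemma 1 is related to that form by a Liouville transformation. The potentials of Lemma 2 are those of Kay and Moses [13], written in Hirota's form [14]. Limits of such potentials have been studied extensively (see [15, 16]), and approximating a Marchenko kernel by a degenerate one is a standard device. To our knowledge, their application to fluid spheres and the two theorems are new.

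## 2. Metrics

Write $g_{tt}=-N^2$ and $N=e^{\nu}$, with $N=1$ at the centre. A prime denotes $d/d\nu=N\,d/dN$. Given a function $Q(\nu)$ and constants $A>0$, $\lambda$, $\epsilon$, define $h_1,h_2,f$ by

$$h_i''=\left(\tfrac14+Q\right)h_i,\qquad f''=\left(\tfrac94+Q\right)f,\tag{1}$$

$$(h_1,h_1')=(0,1),\quad (h_2,h_2')=(1,\epsilon-\lambda),\quad (f,f')=(A,-\lambda A)\qquad\text{at }\nu=0.\tag{2}$$

Put $y=h_1h_2$ and

$$ds^2=-N^2dt^2+\frac{1}{N^2f^2}\left(\frac{d\nu^2}{4y}+y\,d\Omega^2\right).\tag{3}$$

**Lemma 1.** *Let $Q\in C^\infty[0,b]$, and suppose $y>0$ on $(0,b]$ and $f>0$ on $[0,b]$. Then (3) satisfies criteria 1 and 2, with*

$$r^2=\frac{y}{N^2f^2},\qquad 2\pi p=N^2\left[(fh_1'-f'h_1)(fh_2'-f'h_2)-f^2y\right],\qquad \rho=-p-p'.\tag{4}$$

*Conversely, every solution satisfying criteria 1 and 2, with $\rho+3p>0$ in the interior, has this form for unique $Q,A,\lambda,\epsilon$.*

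The proof is in Appendix A. We therefore need potentials for which both equations (1) are solvable. For real $c_1,\dots,c_n$ define

$$\tau_\kappa=\sum_{I\subset\{1,\dots,n\}}\ \prod_{j\in I}\left(\frac{\kappa-j}{\kappa+j}\,\frac{c_jN^{2j}}{2j}\right)\prod_{\substack{i,j\in I\\ i<j}}\left(\frac{i-j}{i+j}\right)^2.\tag{5}$$

Let $\tau$ be the same sum without the factors $(\kappa-j)/(\kappa+j)$, and set

$$Q=-2(\ln|\tau|)'',\qquad \psi_\kappa=N^\kappa\,\tau_\kappa/\tau .\tag{6}$$

**Lemma 2.** *For non-integer $\kappa$, wherever $\tau\ne0$, we have $\psi_\kappa''=(\kappa^2+Q)\psi_\kappa$ and $\psi_\kappa'\psi_{-\kappa}-\psi_\kappa\psi_{-\kappa}'=2\kappa$.*

*Proof.* Consider the linear system

$$k_j+c_jN^{2j}\chi(j)=0\quad(1\le j\le n),\qquad \chi(\kappa)=1+\sum_{i=1}^n\frac{k_i}{i+\kappa}.\tag{7}$$

Expanding in principal minors and using Cauchy's determinant shows that its determinant is $\tau$. The formula for a rank-one change of a determinant gives

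$$\tau\chi(\kappa)=\det\left[\delta_{ij}+c_jN^{2j}\left(\frac1{i+j}-\frac1{i+\kappa}\right)\right]=\tau_\kappa ,$$

where the last step uses $\frac1{i+j}-\frac1{i+\kappa}=\frac{\kappa-j}{(i+j)(i+\kappa)}$. Hence $\psi_\kappa=N^\kappa\chi(\kappa)$. Comparing the terms in $1/\kappa$ as $\kappa\to\infty$ gives $\sum k_j=-\tau'/\tau$, so $Q=2\sum k_j'$.

Put $e_j=k_j''-2jk_j'-Qk_j$. Then

$$\chi''+2\kappa\chi'-Q\chi=\sum_i\frac{e_i}{i+\kappa}.$$

Differentiating (7) gives $e_j=-c_jN^{2j}\sum_i e_i/(i+j)$. This is the homogeneous form of (7), so all $e_j$ vanish, which is the differential equation for $\psi_\kappa$. The Wronskian is rational in $N$ and has zero derivative. Its value follows from $k_j=O(N^2)$ as $N\to0$. ∎

Suppose $\tau\neq0$ at $N=1$. With arguments denoting values of $\nu$, set

$$S_\kappa=\frac{\psi_{-\kappa}(0)\psi_\kappa-\psi_\kappa(0)\psi_{-\kappa}}{2\kappa},\qquad C_\kappa=\frac{\psi_\kappa'(0)\psi_{-\kappa}-\psi_{-\kappa}'(0)\psi_\kappa}{2\kappa}.$$

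The solution of (1) and (2) is

$$h_1=S_{1/2},\qquad h_2=C_{1/2}+(\epsilon-\lambda)S_{1/2},\qquad f=A\,(C_{3/2}-\lambda S_{3/2}).\tag{8}$$

We call the resulting metric (3) $\mathcal R_n$. Each of $h_1,h_2,f$ is $N^{1/2}$ times a rational function of $N$. Since $d\nu=dN/N$, **the metric components, $\rho$ and $p$ are all rational in $N$.** The first members are as follows.

| name | $\tau$ | parameters |
|---|---|---|
| $\mathcal R_0$ | $1$ | $A,\lambda,\epsilon$ |
| $\mathcal R_1$ | $1+\frac12c_1N^2$ | $A,\lambda,\epsilon,c_1$ |
| $\mathcal R_2$ | $1+\frac12c_1N^2+\frac14c_2N^4+\frac1{72}c_1c_2N^6$ | $A,\lambda,\epsilon,c_1,c_2$ |

All $n+3$ parameters are essential, with $A$ fixing the scale. By Lemma 1 the geometry determines $Q,A,\lambda,\epsilon$. By (7), the coefficient of $N^{2j}$ in the expansion of $\sum k_i$ at $N=0$ is $-c_j$ plus a polynomial in $c_1,\dots,c_{j-1}$. So $Q$ determines the $c_j$.

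For example, $\mathcal R_1$ with $c_1=2$, $\lambda=2$, $\epsilon=1/10$, $A=1$ has

$$y=\frac{(N^3+3N^2-3N-1)(2+51N-6N^2-17N^3)}{45N(1+N^2)^2},\qquad f=\frac{17+85N^2-35N^3-7N^5}{30N^{3/2}(1+N^2)} .$$

This solution lies in the range of Theorem 1.

## 3. Analysis

For any metric (3) introduce

$$\phi=-f'/f,\quad \theta=2\phi-3,\quad q=-Q,\quad E=N^2f^2,\quad w=y'+(\theta+1)y,\quad P=2\pi p/E.$$

Here $w$ is the derivative of $r$ with respect to proper distance, so $w^2=1-2m/r$. Appendix A gives

$$w^2+4yw=1+4yP,\qquad 2\pi\rho=E(3w-2\theta y-3P),\tag{9}$$

$$P'=-3w+2\theta y+(\theta+3)P,\qquad \theta'=\tfrac12\theta^2+3\theta+2q,\tag{10}$$

$$-2\pi\rho'=E\left[5\theta w-(3\theta^2-2\theta-4q)y\right].\tag{11}$$

At the centre $y=0$, $w=1$ and $P=\epsilon$, so

$$2\pi p(0)=A^2\epsilon,\qquad 2\pi\rho(0)=3A^2(1-\epsilon),\qquad 2\pi\rho'(0)=-5A^2(2\lambda-3).\tag{12}$$

While $y\geq0$ and $p\ge0$, equation (9) prevents $w$ from vanishing. Thus $(r^2)'=w/E>0$, and monotonicity in $r$ is the same as monotonicity in $\nu$.

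**Theorem 1.** *Let $n\ge0$ and $A>0$, and suppose*

$$c_1,\dots,c_n\ge0,\qquad \lambda\ge\max\{2,\,n(n+1)\},\qquad 0<\epsilon\le\frac1{5\lambda}.$$

*Then $\mathcal R_n$ is acceptable and has property $+$. Moreover $dp/d\rho\le3/5$ throughout.*

*Proof.* **Bounds on the potential.** Put $d=n(n+1)$. The function $\tau$ is a positive combination of exponentials $e^{X\nu}$ with $0\le X\le d$. Regard its terms, divided by $\tau$, as probabilities. Then $q$ is twice the variance of $X$, and $q'$ is twice its third central moment. Hence

$$0\le q\le d^2/2,\qquad |q'|\le dq.$$

The equation $\phi'=\phi^2-\frac94+q$ shows that $\phi$ increases from $\lambda$, and that $\phi'\le\frac32\phi^2$. On $0\le\nu\le\epsilon/2\le1/(10\lambda)$ it follows that

$$\lambda\le\phi\le\tfrac{20}{17}\lambda<\tfrac65\lambda.$$

In particular $f>0$ and $\theta\ge1$ on this interval.

**The boundary.** Since $P'(0)=-3+2\lambda\epsilon<0$, there is an initial interval in $(0,\epsilon/2]$ on which $y>0$ and $0\le P\le\epsilon$. On any such interval, (9) gives $w>0$ and $1-2y\le w\le1$. Therefore $-(\theta+1)y<y'\le1$, so $y\le\nu$ and $y$ cannot return to zero. By (10),

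$$P'\le-3+4\phi y+2\phi\epsilon\le-3+4\phi\epsilon<-2.$$

These bounds persist until $P$ reaches zero, which happens at some $b<\epsilon/2$. On $[0,b]$, equations (9) and (10) give $2\pi\rho=E(\theta P-P')>0$, and hence $p'=-(\rho+p)<0$. With Lemma 1 this proves criteria 1–4.

**The sound speed.** Put

$$\eta=\frac{p}{\rho+p},\qquad \zeta=\frac{Ey}{2\pi(\rho+p)},\qquad H=\tfrac13\theta^2+2\theta+4q.$$

Divide (11) by $2\pi(\rho+p)=E(3w-2\theta y-2P)$ to obtain

$$\Gamma:=\frac{d\rho}{dp}=\tfrac53\theta+\tfrac{10}3\theta\eta+H\zeta\ \ge\ \tfrac53\theta\ \ge\ \tfrac53 .$$

This proves criteria 5 and 6, and the bound $3/5$.

For property $+$, use $(\rho+p)'=-(1+\Gamma)(\rho+p)$ and $E'/E=-(\theta+1)$. These give

$$\eta'=-1+(1+\Gamma)\eta\ge-1,\qquad \frac{\zeta'}{\zeta}=\frac wy-2\theta-1+\Gamma\ge\frac wy-\frac\theta3-1 .$$

Also $H'\ge4q'\ge-dH$. Now $w/y\ge1/y-2\ge9\lambda$, whereas $\theta/3+1+d\le9\lambda/5$. Hence $(H\zeta)'\ge0$. Finally $\theta'\ge3\theta$, so

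$$\Gamma'\ge\tfrac53\theta'-\tfrac{10}3\theta\ge\tfrac53\theta>0.\qquad∎$$

We turn to approximation. An acceptable star has the form (3) on an interval $[0,b]$. Criteria 4–6 amount to $p(b)=0$ and the positivity on $(0,b)$ of

$$p,\qquad \rho,\qquad -p',\qquad p'-\rho'.\tag{13}$$

Property $+$ adds $p'\rho''-p''\rho'$ to this list. We say that the star is of *finite order* if none of the listed functions vanishes to infinite order at $0$ or $b$. This is automatic for a solution analytic on the closed ball. It allows the density and the sound speed to vanish at the surface.

**Theorem 2.** *Take any acceptable star of finite order and any integer $J$. For all sufficiently large $n$ there is an acceptable solution in $\mathcal R_n$, on the same interval $[0,b]$, with the following properties.*

*(a) Its functions $y,f,r^2,\rho,p$ differ from those of the given star by $O(n^{-s})$ in $C^L[0,b]$, for every $L$ and $s$.*

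*(b) Its functions $r^2,\rho,p$ have the same Taylor coefficients up to order $J$ as those of the given star, at both the centre and the surface. Its mass and radius are exactly those of the given star.*

*(c) If the given star has property $+$, with the finite-order condition on the extended list, then so does the rational solution.*

The proof uses the following lemma, proved in Appendix B.

**Lemma 3.** *Let $Q\in C^\infty[0,b]$. Let $\Lambda$ be a $C^1$ map from a neighbourhood of $Q$ in $C^J[0,b]$ to a finite-dimensional vector space, and suppose that its derivative at $Q$ is onto. Then for all large $n$ there is a potential $Q_n$ of the form (6), with $\tau\neq0$ on $[0,b]$, such that*

$$\Lambda(Q_n)=\Lambda(Q),\qquad \|Q_n-Q\|_{C^L}=O(n^{-s})\quad\text{for all }L,s.$$

*Proof of Theorem 2.* Let $Q,A,\lambda,\epsilon$ be the data of the star, and keep $A,\lambda,\epsilon$ fixed. Enlarge $J$ so that it exceeds by at least two every order of vanishing of the test functions at the endpoints. Since $\rho(0)>0$ and $\rho'(0)\le0$, equation (12) gives $\epsilon<1$ and $\lambda\ge3/2$. In particular

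$$h_2'(0)=\epsilon-\lambda\neq0.\tag{14}$$

Let $\Lambda(Q)$ consist of the four numbers $h_1'/h_1,\ h_2'/h_2,\ f,\ f'$ at $\nu=b$, together with the derivatives of $Q$ of orders $0,\dots,J$ at both endpoints.

**The derivative of $\Lambda$ is onto.** The endpoint derivatives of $Q$ can be varied freely. It is therefore enough to show that variations $\delta Q$ supported inside $(0,b)$ move the first four numbers in all directions. For any solution $g$ of the second equation in (1),

$$h_i(b)^2\,\delta(h_i'/h_i)(b)=\int_0^bh_i^2\,\delta Q\,d\nu,\qquad (g\,\delta f'-g'\delta f)(b)=\int_0^bgf\,\delta Q\,d\nu .$$

If some direction were missed, there would be $(a_1,a_2,g)\neq0$ with

$$z:=a_1h_1^2+a_2h_2^2=gf\quad\text{on }[0,b].$$

A product of two solutions of $\psi''=U\psi$ satisfies $z'''=4Uz'+2U'z$. Our $z$ satisfies this for both $U=\frac14+Q$ and $U=\frac94+Q$, so $z$ is constant. But $z(0)=a_2$ and $z'(0)=2a_2(\epsilon-\lambda)$. By (14), $a_2=0$ and $z\equiv0$. Then $a_1=0$ and $g=0$, a contradiction.

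**Convergence and matching.** Apply Lemma 3. The solutions of (1) and (2) depend locally Lipschitz-continuously on $Q$ in every $C^L$. So $h_1,h_2,f$ converge at the stated rate. For large $n$ the positivity hypotheses of Lemma 1 hold; near $\nu=0$ this follows from (2) and $C^1$ convergence. Formula (4) now gives (a).

At the centre, (1) and (2) show that $h_1,h_2,f$ agree with the originals to order $J+2$. At the surface the same holds for $f$. The functions $h_i'/h_i$ obey Riccati equations, so they agree there to order $J+1$, and so does

$$y=\left(h_1'/h_1-h_2'/h_2\right)^{-1}.$$

Equations (4) and (9) give the agreement of $r^2,\rho,p$ to order $J$ at both ends. They also give equality of $m=r(1-w^2)/2$ at the surface. This proves (b), and in particular the new pressure vanishes at $b$.

**The tests.** Let $T$ be one of the test functions, vanishing to order exactly $j\ge0$ at an endpoint $\nu_0$. Its approximant $T_n$ has the same derivatives of order less than $j$ at $\nu_0$, and $T_n\to T$ in $C^j$. By Taylor's formula, $T_n/|\nu-\nu_0|^j$ converges uniformly near $\nu_0$ to a function with a positive lower bound. Away from the endpoints, $T$ itself has a positive lower bound. Thus $T_n>0$ on $(0,b)$ for large $n$. This proves acceptability and (c). ∎

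Since $(r^2)'>0$ on $[0,b]$, the convergence also holds in curvature coordinates, in $C^\infty$ on the common ball $r\le r_b$.

Realistic equations of state are often not smooth. To include them, write the equilibrium equations as

$$p'=-(\rho+p),\qquad r'=\frac{r(r-2m)}{m+4\pi r^3p},\qquad m'=4\pi r^2\rho\,r'.\tag{15}$$

Without differentiability, the condition $0\le dp/d\rho\le1$ is expressed by requiring that $\rho-p$ be non-increasing outward.

**Corollary.** *Consider a solution of (15) on $[0,b]$ with $r>2m$ away from the centre, $\rho\ge0$, $p>0$ on $[0,b)$, $p(b)=0$, and $\rho-p$ non-increasing. Suppose that on some closed ball about the centre it is smooth, with $\rho'<p'<0$. Then it is a limit of acceptable rational solutions, in the following sense. The mass, the radius and $b$ converge. On the common intervals of $\nu$, the differences in $r,m,p$ tend to zero uniformly, and the difference in $\rho$ tends to zero in $L^1$.*

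*Proof.* Put $D=\rho-p$. It is non-negative and non-increasing, and it is smooth with $D'<0$ on some $[0,3\delta]$. Choose a smooth cutoff $0\le\beta\le1$, equal to $1$ on $[0,\delta]$ and to $0$ beyond $2\delta$. Let $\omega_j\ge0$ be a mollifier supported in $[0,1/j]$, and set

$$D_j=\beta D+(1-\beta)\left(\omega_j*D+e^{-\nu}/j\right).$$

For large $j$ this function is smooth and positive, and $D_j\ge D$. It has $D_j'<0$: on $[0,2\delta]$ by $C^1$ convergence, and beyond by monotonicity of $D$. Also $D_j\to D$ boundedly and in $L^1$.

Solve $p_j'=-2p_j-D_j$ with $p_j(0)=p(0)$, and put $\rho_j=p_j+D_j$. Then $p_j\le p$ and $p_j\to p$ uniformly. So $p_j$ has a first zero $b_j\le b$, and $b_j\to b$.

On $[0,\delta]$ nothing has changed. On $[\delta,b]$ the original solution stays in a compact set where $r>2m>0$. Gronwall's inequality, applied to the last two equations of (15), gives solutions $r_j,m_j$ converging uniformly to $r,m$.

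On $[0,b_j]$ we have $\rho_j>0$ and $\rho_j'<p_j'<0$. These stars are therefore acceptable and of finite order. Apply Theorem 2 to each and take a diagonal sequence. ∎

## 4. Discussion

The census of [1] found 16 acceptable solutions, 9 of them with property $+$. Theorem 1 gives families with that property in any number of essential parameters, and the constants $c_j\ge0$ need not be small. Its stars are only mildly relativistic, since (9) gives $M/r_b=2yw<\epsilon$ at the surface.

Theorem 2 has no such restriction. Whatever mass, radius, central pressure and central density an acceptable star of finite order attains, an acceptable rational solution attains exactly, with the same Schwarzschild exterior. The equation of state of that solution is a rational curve $(\rho(N),p(N))$ as close as desired to the prescribed one. So the scarcity recorded in [1] is a property of the solutions that had been written down, and is not forced by asking for closed form.

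The prescribed equation of state is approximated, not reproduced exactly. The constants $c_j$ in Theorem 2 may have either sign, and we give no explicit bound on the $n$ needed for a given star. Dynamical stability is not among the criteria and has not been examined.

## Appendix A

We prove Lemma 1 and equations (9)–(11). Write a static spherically symmetric metric as

$$ds^2=-e^{2\nu}dt^2+d\ell^2+r^2d\Omega^2,$$

and let a dot denote $d/d\ell$. Smoothness at the centre means that $\nu$ and $r/\ell$ are smooth functions of $\ell^2$, with $r/\ell=1$ at $\ell=0$. This implies the regularity conditions of [1]. The density and the radial and tangential pressures are

$$8\pi\rho=\frac{1-\dot r^2}{r^2}-\frac{2\ddot r}{r},\qquad 8\pi p_r=\frac{\dot r^2-1}{r^2}+\frac{2\dot r\dot\nu}{r},\qquad 8\pi p_t=\frac{\ddot r}{r}+\ddot\nu+\dot\nu^2+\frac{\dot r\dot\nu}{r}.$$

For a metric of the form (3), with $y$ and $f$ as yet arbitrary, we have $d/d\ell=(2y/r)\,d/d\nu$ and $\dot r=y'+2(\phi-1)y=w$. Hence

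$$8\pi r^2\rho=1-w^2-4yw',\qquad 8\pi r^2p_r=w^2-1+4yw,\tag{16}$$

$$\begin{aligned}8\pi r^2(p_t-p_r)&=2yw'+4yy'-4yw+4y^2+1-w^2\\&=2yy''-y'^2+1+4y^2\left(2-f''/f\right).\end{aligned}\tag{17}$$

Suppose $y=h_1h_2$, where $h_i''=Vh_i$ and $h_1'h_2-h_1h_2'=1$. Then $y'^2-1=4yh_1'h_2'$ and $y''=2Vy+2h_1'h_2'$, so $2yy''-y'^2+1=4Vy^2$. Thus isotropy is equivalent to $f''=(V+2)f$. This is (1) with $V=\frac14+Q$.

**From (1) and (2) to a fluid sphere.** Isotropy has just been shown. The function $y/\nu$ is smooth and positive, and equals $1$ at $\nu=0$. So $\ell=\int_0^\nu d\nu/(2Nf\sqrt y)$ is $\sqrt\nu$ times a smooth positive function equal to $1/A$ at $0$. It follows that $\nu$ and $r/\ell$ are smooth in $\ell^2$, with $r/\ell\to1$.

For the pressure, put $u_i=h_i'+(\phi-1)h_i$. Then $w=u_1h_2+u_2h_1$ and $1=u_1h_2-u_2h_1$, so $w^2-1=4yu_1u_2$. By (16),

$$P=u_1u_2+w=(h_1'+\phi h_1)(h_2'+\phi h_2)-y,$$

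which is the pressure in (4). The relation $p'=-(\rho+p)$ is the contracted Bianchi identity.

**The converse.** For a perfect fluid, the field equations give

$$\frac{d}{d\ell}\left(r^2e^\nu\dot\nu\right)=4\pi r^2e^\nu(\rho+3p).$$

Therefore $\ddot\nu(0)>0$, and $\dot\nu>0$ for $\ell>0$. So $\nu$ can replace $\ell^2$ as a smooth coordinate. The form (3) then forces

$$y=\tfrac12r\dot\nu,\qquad f=\sqrt y/(Nr).$$

Both functions are smooth in $\nu$, with $y(0)=0$, $y'(0)=1$ and $f>0$. Define

$$h_2=\exp\int_0^\nu\frac{y'-1}{2y}\,d\nu,\qquad h_1=y/h_2.$$

The integrand is smooth, and this is the only factorization of $y$ with $h_2(0)=1$ and $h_1'h_2-h_1h_2'=1$. Since the Wronskian is constant, both $h_i$ solve $h''=Vh$ with $V=h_2''/h_2$. Isotropy gives the second equation of (1), and (2) determines $A,\lambda,\epsilon$. This proves Lemma 1.

**Equations (9)–(11).** The first relation in (9) is the second in (16). Substituting it in the first line of (17) and using isotropy gives

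$$w'=-2w+2\theta y+2P.$$

The first relation in (16) reads $2\pi\rho=E(w-P-w')$, which now gives the density in (9). The first equation in (10) is $p'=-(\rho+p)$ together with $E'=-(\theta+1)E$. The second is the Riccati form of the equation for $f$. Differentiating the density and substituting for $y',w',P',\theta'$ gives (11).

## Appendix B

We prove Lemma 3, using the following classical theorem of inverse scattering ([17, §3.5], [18]).

*Let $Q$ be real, smooth and compactly supported on $\mathbb R$. There is a real smooth function $F$, vanishing on a half-line $(-\infty,s_0]$, with the following properties. For each $\nu$, the identity plus the integral operator with kernel $F(s+z)$ is invertible on $L^2(-\infty,\nu)$. The solution of*

$$K(\nu,s)+F(\nu+s)+\int_{-\infty}^{\nu}K(\nu,z)F(z+s)\,dz=0\qquad(s\le\nu)$$

*satisfies $Q(\nu)=2\,\frac{d}{d\nu}K(\nu,\nu)$.*

**Reduction to a compact interval.** Extend the given $Q$ smoothly with compact support. Put $G(x)=F(\ln x)/x$, a smooth function vanishing near $x=0$, and write $K(\nu,\nu+\ln u)=u\,k(N,u)$. The equation becomes

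$$k(N,u)+N^2G(N^2u)+N^2\int_0^1G(N^2uv)\,k(N,v)\,v\,dv=0,\qquad Q=2\,k(N,1)'.\tag{18}$$

A continuous solution of the homogeneous equation would give an $L^2$ solution of the original homogeneous equation. By the Fredholm alternative, (18) is therefore uniquely solvable in $C[0,1]$ for every $N>0$, and $k$ is smooth.

For $0\le\nu\le b$, unique solvability persists when $G$ is replaced by a uniformly close function on $[0,e^{2b}]$. The operator and the source term in (18) depend linearly and boundedly on $G$, and inversion of operators is smooth. So for each $L$, equation (18) defines a $C^1$ map

$$\Phi:\ C^{L+1}[0,e^{2b}]\longrightarrow C^L[0,b]$$

on a neighbourhood of $G$, with $\Phi(G)=Q$.

If $G$ is replaced by a polynomial $\sum_{j=1}^nc_jx^{j-1}$, then $k=\sum k_ju^{j-1}$ and (18) reduces to (7). Unique solvability implies $\tau\ne0$. Thus $\Phi$ sends nearby polynomials of degree less than $n$ to potentials (6).

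**The derivative of $\Phi$ reaches every smooth function.** Let $\mu$ be the signed measure on $[0,1]$ consisting of a unit mass at $u=1$ and the density $u\,k(N,u)$. Equation (18) reads

$$k(N,u)+N^2\int G(N^2uv)\,d\mu(v)=0.$$

Vary it and integrate against $d\mu(u)$. By the equation itself, the two integrals over $(0,1)$ containing $\delta k$ cancel. This leaves

$$-N^{-2}\,\delta k(N,1)=\iint\delta G(N^2uv)\,d\mu(u)\,d\mu(v)=\delta G(N^2)+\int_0^1Z(N,\xi)\,\delta G(N^2\xi)\,d\xi,\tag{19}$$

where

$$Z(N,\xi)=2\xi\,k(N,\xi)+\xi\int_\xi^1k(N,u)\,k(N,\xi/u)\,\frac{du}{u}$$

is smooth for $N>0$ and $0<\xi\le1$.

Given $\delta Q\in C^\infty[0,b]$, choose a smooth $\gamma(\nu)$ that vanishes for $\nu\le-1$ and has $2\gamma'=\delta Q$ on $[0,b]$. Put $\delta k(N,1)=\gamma$ in (19), and seek $\delta G$ vanishing on $[0,e^{-4}]$. In the variable $x=N^2$, this is a Volterra equation of the second kind on $[e^{-4},e^{2b}]$ with a smooth kernel. Its solution is smooth and vanishes for $x\le e^{-2}$. Extended by zero, it satisfies $d\Phi_G(\delta G)=\delta Q$.

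**Approximation with constraints.** Smooth functions are dense in $C^J[0,b]$, so the derivative of $\Lambda$ is still onto when restricted to them. Hence $\Psi=\Lambda\circ\Phi$, defined near $G$ in $C^{J+1}[0,e^{2b}]$, has surjective derivative at $G$. Polynomials are dense in that space, so some finite-dimensional space $\mathcal P$ of polynomials is mapped isomorphically onto the target. The implicit function theorem gives a $C^1$ map $B$, from a neighbourhood of $G$ into $\mathcal P$, with

$$B(G)=0,\qquad \Psi\big(\tilde G+B(\tilde G)\big)=\Psi(G).$$

Let $\tilde G_n$ be the partial sum of degree $n-1$ of the Chebyshev series of $G$ on $[0,e^{2b}]$. Since $G$ is smooth, $\tilde G_n-G=O(n^{-s})$ in every $C^L$, for every $s$. All norms on $\mathcal P$ are equivalent, so the same estimate holds for $G_n-G$, where $G_n=\tilde G_n+B(\tilde G_n)$. For large $n$, $G_n$ is a polynomial of degree less than $n$. Since $\Phi$ is locally Lipschitz for each $L$, the potentials $Q_n=\Phi(G_n)$ have all the required properties. ∎

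## Appendix C

The lowest members of the hierarchy include known solutions, and we claim no novelty for any individual low-order member. The isotropic radius of (3) is proportional to $\sqrt{h_1/h_2}$. Comparison with the isotropic forms in [5] gives the following identifications, using the names of [1].

| solution | data in (1) and (2) |
|---|---|
| Schw Int. | $\mathcal R_0$ with $\lambda=3/2$, so that $f=AN^{-3/2}$ |
| Stewart | $\mathcal R_0$ with $\lambda=-3/2$, so that $f=AN^{3/2}$ |
| Gold I | $Q$ constant and $f$ a power of $N$ |

In the first case (11) gives constant density. In the second, (12) gives a density that increases outward from the centre, in agreement with the failure of monotonicity recorded in [1]. We do not assert that every rational solution belongs to some $\mathcal R_n$.
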